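\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\IMG}{IMG}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\RiSt}{RiSt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\title[Just-infinite iterated monodromy groups and CSP]{Just-infinite iterated monodromy groups of polynomials and the congruence subgroup property}
\author{Claude}
\date{Autonomous unpublished manuscript}

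\begin{document}

\begin{abstract}
Let $f$ be a post-critically finite complex polynomial that is conjugate neither to a power map nor to a Chebyshev polynomial or its negative. We prove that $\IMG(f)$ is weakly regular branch and that its proper quotients are virtually nilpotent. It is just-infinite if and only if $f$ has no periodic critical point, and then it is regular branch. For $f=z^d+c$ we also decide the congruence subgroup property. When $0$ is not periodic, the property fails for exactly six polynomials, all quadratic. For five of them, including $z^2+i$, the congruence kernel is $C_2[[\partial T]]$.
\end{abstract}

\maketitle

\section{Introduction}

A group $G$ of automorphisms of a regular rooted tree $T$ comes with a distinguished chain of finite-index subgroups, the level stabilizers $\St_G(m)$. They play the role that principal congruence subgroups play in arithmetic groups, and $G$ has the \emph{congruence subgroup property} if each of its finite-index subgroups contains one of them. A companion question is whether $G$ is \emph{just-infinite}, that is, infinite with all proper quotients finite. When both answers are positive, every proper quotient of $G$ can be read off from a finite part of the tree.

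Both properties hold for the first Grigorchuk group \cite{Grigorchuk} and for the GGS groups of odd prime degree with non-constant defining vector \cite{FGU}. The first branch groups lacking the congruence subgroup property are due to Pervova \cite{Pervova}. Bartholdi, Siegenthaler and Zalesskii \cite{BSZ} found others and developed the theory of the congruence, branch and rigid kernels.

For iterated monodromy groups of post-critically finite polynomials, these questions have been studied in particular families. Bartholdi and Nekrashevych \cite{BN} found branch and weakly branch structures in degree $2$, and Francoeur \cite{Francoeur} showed that the proper quotients of $\IMG(z^2-1)$ are virtually nilpotent. The closure of the group in $\Aut(T)$ was described by Pink \cite{Pink} in degree $2$, by Adams and Hyde \cite{AH} for unicritical polynomials, and by Hlushchanka, Lukina and Wardell \cite{HLW} for a class of cubics. In the opposite situation, where all critical orbits are infinite, Zhu \cite{Zhu} proved that the profinite group is regular branch. The work closest to ours is that of Radi \cite{Radi}. Building on \cite{GSS}, he proved that $\IMG(z^2+i)$ is just-infinite and lacks the congruence subgroup property.

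We decide just-infiniteness for every post-critically finite polynomial. Throughout, polynomials have degree $d\geq2$ and critical points are taken in $\CC$. A polynomial is \emph{special} if it is conjugate to $z^d$ or to $\pm\mathsf T_d$, where $\mathsf T_d$ is the Chebyshev polynomial. Its iterated monodromy group is then infinite cyclic or infinite dihedral. For all the others we have:

\begin{Theorem}\label{thm:main}
Let $f$ be a post-critically finite polynomial that is not special.
\begin{enumerate}
\item The group $\IMG(f)$ is weakly regular branch, and all its proper quotients are virtually nilpotent.
\item The group $\IMG(f)$ is just-infinite if and only if $f$ has no periodic critical point. In that case it is regular branch.
\end{enumerate}
\end{Theorem}

We deduce that the phenomenon found in \cite{Radi} occurs in all degrees.

\begin{Theorem}\label{thm:degrees}
For every $d\geq2$ there is a polynomial of degree $d$ whose iterated monodromy group is just-infinite, is regular branch and lacks the congruence subgroup property.
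\end{Theorem}

Among unicritical polynomials, however, it is very rare.

\begin{Theorem}\label{thm:csp}
Let $f=z^d+c$ be post-critically finite. Then $\IMG(f)$ has the congruence subgroup property if and only if $0$ is not periodic and
\[ d\geq3\qquad\text{or}\qquad (c+2)(c^2+1)(c^3+c^2-c+1)\neq0. \]
\end{Theorem}

The proofs use no presentation and no machine computation. With $G=\IMG(f)$, they go as follows.

\begin{enumerate}
\item We study self-similar groups in which every non-trivial normal subgroup projects onto the whole group at some vertex. Under two further conditions on the action, such a group is weakly regular branch, and it is just-infinite as soon as its abelianization is finite.
\item We verify these conditions for $G$ or for a finite-index subgroup. The tools are a theorem of Zieve and M\"uller \cite{ZM} and a commutator argument. The latter comes from the work of Fari\~na-Asategui and Radi on mixing groups \cite{FR} (see also \cite{RadiMixing}), where it is applied to level stabilizers.
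\item For $f=z^d+c$ with $0$ not periodic, we reduce the congruence subgroup property to the question of whether $\gamma_3(G)$ contains a level stabilizer.
\item We compute $G'/\gamma_3(G)$ with explicit exponent functions. All of them factor through a finite level, except for one that appears for five parameters only. It is the analogue of the parity function of \cite{Radi}.
\end{enumerate}

The last step also determines the kernels.

\begin{Theorem}\label{thm:kernels}
If $(c^2+1)(c^3+c^2-c+1)=0$, then $\IMG(z^2+c)$ has trivial rigid kernel, and its branch and congruence kernels are isomorphic to $C_2[[\partial T]]$.
\end{Theorem}

For $c=i$ this corrects \cite[Theorems 1.2 and 1.3]{Radi}, where the branching subgroup $K$ is said to have abelianization $C_4^5$ and the kernel is given as $C_4[[\partial T]]$. In the notation of that paper, $t=(y,1)$ is one of the five generators of $K$, and the identity $[t,x^2]=(y^2,1)$ proved in its Section 6 shows that $t^2\in K'$. The main theorem of \cite{Radi} is not affected.

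As a by-product, Corollary \ref{cor:LR} proves for all polynomials a conjecture of Fari\~na-Asategui and Merladet Urig\"uen \cite{FM} on virtual retracts, which they established in degree $2$. We do not classify the congruence subgroup property for polynomials with several critical points.

\subsection*{Organization}
Section \ref{sec:prelim} fixes notation, and Section \ref{sec:img} gathers what we need about $\IMG(f)$. Section \ref{sec:full} carries out step (1). Section \ref{sec:proj} carries out step (2) and proves Theorems \ref{thm:main} and \ref{thm:degrees}. Steps (3) and (4) occupy Sections \ref{sec:uni} and \ref{sec:exp}, ending with the proof of Theorem \ref{thm:csp}. Theorem \ref{thm:kernels} is proved in Section \ref{sec:kernels}.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}
We put $[g,h]=ghg^{-1}h^{-1}$ and $[g,h,k]=[[g,h],k]$. The derived subgroup of $G$ is $G'$, the lower central series is $\gamma_i(G)$, and $C_m$ is the cyclic group of order $m$. We write $f^m$ for the $m$-th iterate of $f$, $\deg_qf$ for the local degree of $f$ at $q$, and $\ord_\ell$ for the $\ell$-adic valuation.

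\subsection{Basic facts in group theory}
The following statements are classical. For the first two see \cite[14.5.7 and 10.1.4]{Robinson}. The third holds because each lower central factor is a quotient of a tensor power of the abelianization.

\begin{Lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item (Dicman) A finite conjugation-invariant set of elements of finite order generates a finite subgroup.
\item (Schur) If the center of a group has finite index, the derived subgroup is finite.
\item If $Q$ is finitely generated nilpotent, $L\leq Q$ and $LQ'$ has finite index in $Q$, then $L$ has finite index in $Q$.
\end{enumerate}
\end{Lemma}

\subsection{Groups acting on rooted trees}
Let $T$ be the tree of finite words over an alphabet $X$ with $d$ letters. Its level $m$ is $X^m$, and its boundary $\partial T$ is the space of infinite words. The \emph{cylinder} $[v]\subseteq\partial T$ consists of the words beginning with $v$.

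Automorphisms act on the left. Sections are defined by $g(vw)=g(v)g|_v(w)$, so that $(gh)|_v=g|_{h(v)}h|_v$. We write $v*g$ for the automorphism that acts as $g$ below $v$ and trivially elsewhere. Then
\begin{equation}\label{eq:conj}
t(v*g)t^{-1}=t(v)*\bigl(t|_v\,g\,(t|_v)^{-1}\bigr).
\end{equation}

For $L\leq\Aut(T)$, let $\st_L(v)$ be the stabilizer of $v$ and $\St_L(m)$ the pointwise stabilizer of $X^m$. The \emph{projection} of $L$ at $v$ is $L|_v=\{g|_v:g\in\st_L(v)\}$. Note that $(L|_v)|_w=L|_{vw}$.

A group $G$ is \emph{fractal} if it contains the sections of its elements, is transitive on every level, and satisfies $G|_v=G$ for all $v$. In that case, given $v,w\in X^m$ and $g\in G$, some $t\in G$ has $t(v)=w$ and $t|_v=g$. It follows that for $N\lhd G$ the projection $N|_v$ is normal in $G$ and depends only on the level of $v$.

\subsection{Regular branch groups}
Put $X^m*K=\prod_{v\in X^m}v*K$. A fractal group $G$ is \emph{weakly regular branch} over $K$ if $1\neq K\leq G$ and $X*K\leq K$. It is \emph{regular branch} over $K$ if moreover $K$ has finite index. Then every $X^m*K$ has finite index too. For a fractal group $G$ and $v\in X^m$, put
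\[ R(m)=\{g\in G: v*g\in G\}. \]
By \eqref{eq:conj}, this is a normal subgroup that does not depend on $v$. We have $R(m+1)\leq R(m)$, and the \emph{rigid level stabilizer} is $\RiSt_G(m)=X^m*R(m)$.

\subsection{Congruence subgroup property}
Let $G$ be regular branch, with profinite completion $\widehat G$. There are natural epimorphisms
\[ \widehat G\longrightarrow\widetilde G=\varprojlim G/\RiSt_G(m)\longrightarrow\overline G=\varprojlim G/\St_G(m). \]
Following \cite{BSZ}, the kernel of the first is the \emph{branch kernel}, that of the second is the \emph{rigid kernel}, and that of the composite is the \emph{congruence kernel}. We write $C_2[[\partial T]]=\varprojlim\FF_2[X^m]$, where the transition maps send each vertex to its parent.

\section{The group $\IMG(f)$}\label{sec:img}

Let $f$ be a post-critically finite polynomial. Thus the union $P\subset\CC$ of the forward orbits of its critical values is finite. Lifting loops gives an action of $\pi_1(\CC\setminus P,t)$ on the tree $\bigsqcup_mf^{-m}(t)$, and $G=\IMG(f)$ is the image of this action. A choice of paths from $t$ to its $d$ preimages identifies this tree with $T$ in such a way that the sections of a loop are given by its lifts; see \cite[Chapter 5]{Nekrashevych}. The branch properties in Theorem \ref{thm:main} refer to a suitable such identification.

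We use the following standard facts. The first two follow from the description of sections as lifts. The third follows from expansion in the orbifold metric \cite[\S19]{Milnor}.

\begin{itemize}
\item[(F1)] The group $G$ is fractal. It is generated by elements $g_p$, $p\in P$, represented by simple loops around the points $p$. We put $g_q=1$ for $q\notin P$. A large circle acts on $X^m$ as a cycle of length $d^m$.
\item[(F2)] The cycles of $g_p$ on $X^m$ correspond to the points $q\in f^{-m}(p)$. The cycle of $q$ has length $e=\deg_qf^m$, and for $v$ in this cycle $g_p^e|_v$ is conjugate in $G$ to $g_q$.
\item[(F3)] For a fixed path in $\CC\setminus P$, the largest diameter of its lifts under $f^m$ tends to $0$.
\end{itemize}

By (F2), the order of $g_p$ is
\[ \nu(p)=\lcm\{\deg_qf^m: m\geq1,\ f^m(q)=p\}\geq2. \]
If $p$ is a periodic critical point, then $\nu(p)=\infty$. If there is no such point, then an orbit meets each critical point at most once. So all $\nu(p)$ are finite, and $G/G'$ is finite.

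\begin{Lemma}\label{lem:winding}
If $p\in P$ is periodic, then $G$ maps onto a cyclic group of order $\nu(p)$.
\end{Lemma}

\begin{proof}
Let $\gamma$ be a loop acting trivially on the tree. We must show that its winding number about $p$ is a multiple of $\nu(p)$, meaning zero if $\nu(p)=\infty$. Choose a large $m$ with $f^m(p)=p$. The lifts $\gamma_i$ of $\gamma$ under $f^m$ are loops, and they act trivially on their own trees of preimages. The function $\gamma-p=\gamma-f^m(p)$ is a constant multiple of $\prod_i(\gamma_i-p)$. So the winding number of $\gamma$ is the sum of those of the $\gamma_i$.

By (F3), a lift with winding number $w\neq0$ lies in a small punctured disc around $p$. It is therefore freely homotopic to the $w$-th power of a simple loop around $p$, and $g_p^w=1$.
\end{proof}

The next result is due to Zieve and M\"uller \cite{ZM}. We quote it in the form proved in \cite[Section 5]{Pakovich}.

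\begin{Theorem}\label{thm:ZM}
For a non-special polynomial $f$ there is an integer $k$ with the following property. If $f^m=u\circ w$ with $u,w$ polynomials, then there are polynomials $\tilde u,\tilde w$ and integers $i,j\geq0$ and $0\leq k'\leq k$ such that $u=f^i\circ\tilde u$, $w=\tilde w\circ f^j$ and $\tilde u\circ\tilde w=f^{k'}$.
\end{Theorem}

We say that a subgroup of $\Aut(T)$ has \emph{bounded blocks} if there is an integer $k$ as follows: for each invariant partition of $\partial T$ into clopen sets there is $i\geq0$ such that every part lies in a cylinder of level $i$ and is a union of cylinders of level $i+k$.

\begin{Lemma}\label{lem:blocks}
If $f$ is not special, then $G$ has bounded blocks. Moreover, every non-trivial normal subgroup of $G$ has a level-transitive projection.
\end{Lemma}

\begin{proof}
An invariant clopen partition comes from a system of blocks for the monodromy action on some $f^{-m}(t)$. By L\"uroth's theorem, the blocks are the fibers of $w$ for some polynomial decomposition $f^m=u\circ w$. In the notation of Theorem \ref{thm:ZM}, we have $\tilde u\circ w=f^{m-i}$ and $w=\tilde w\circ f^{m-i-k'}$. So each block lies in a fiber of $f^{m-i}$ and is a union of fibers of $f^{m-i-k'}$. This is the first claim.

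Let $N\lhd G$ move a vertex of level $i_0$. For $m\geq i_0+k$, the orbits of $N$ on $X^m$ define an invariant partition, for which necessarily $i<i_0$. Hence $N|_v$ is level-transitive for $v\in X^{i_0+k}$.
\end{proof}

\section{Groups with full projections}\label{sec:full}

A fractal group $G$ has \emph{full projections} if for every $1\neq N\lhd G$ there is a vertex $v$ with $N|_v=G$. The equality then holds at all sufficiently deep vertices. As $G$ is infinite, this applies in particular to all subgroups of finite index. This section is devoted to the following criterion.

\begin{Theorem}\label{thm:criterion}
Let $G$ be a finitely generated fractal group with full projections and bounded blocks. Suppose that some non-trivial element of $G$ acts trivially on a cylinder. Then:
\begin{enumerate}
\item every proper quotient of $G$ is virtually nilpotent;
\item $G$ is weakly regular branch over a normal subgroup $K$;
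\item if $G/G'$ is finite, then $G$ is just-infinite and regular branch over $K$.
\end{enumerate}
\end{Theorem}

We keep these hypotheses for the whole section. They imply $G'\neq1$, because in a level-transitive abelian group an element that fixes a vertex fixes its whole level.

Part (1) follows from a well-known argument on subdirect products; compare \cite{BM}.

\begin{Lemma}\label{lem:nilpotent}
If $1\neq N\lhd G$, then $G/N$ is virtually nilpotent.
\end{Lemma}

\begin{proof}
Choose $m$ with $N|_v=G$ for $v\in X^m$. Let $H=\St_G(m)$, and let $E_v\lhd H$ be the kernel of $h\mapsto h|_v$. Since $(N\cap H)|_v$ has finite index in $G$, the subgroup $(N\cap H)E_v$ has finite index in $H$. So $A=\bigcap_{v\in X^m}(N\cap H)E_v$ has finite index in $G$. Modulo $N$, it lies in every $E_v$. The iterated commutator of the $d^m$ subgroups $E_v$ lies in $\bigcap_vE_v=1$, so $\gamma_{d^m}(A)\leq N$.
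\end{proof}

Let $\mathcal L$ be the set of subgroups of $G$ whose normalizer has finite index. It is closed under conjugation and finite intersections. For $L\in\mathcal L$, define
\[ S(L)=\bigcup\{[v]: L|_v=G\}\subseteq\partial T. \]
Clearly $S(gLg^{-1})=gS(L)$ for $g\in G$.

\begin{Lemma}\label{lem:supports}
Let $L,M\in\mathcal L$.
\begin{enumerate}
\item The set $S(L)$ is clopen, and $\St_L(m)$ acts trivially outside $S(L)$ for large $m$. In particular, $S(L)$ is empty if and only if $L$ is finite.
\item We have $S(L\cap M)=S(L)\cap S(M)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $A$ be a finite-index subgroup normalizing $L$ and $M$.

(1) Choose a level on which $A|_v=G$. On this level, each $L|_v$ is normal in $G$. So on some deeper level $m$, each $L|_v$ is either trivial or $G$. The claims follow.

(2) The inclusion $\subseteq$ is clear. Suppose $L|_v=M|_v=G$. Then $(L\cap A)|_v$ and $(M\cap A)|_v$ have finite index in $G$. Hence $(L\cap A)|_w=(M\cap A)|_w=G$ for all deep descendants $w$ of $v$. Since $[L\cap A,M\cap A]\leq L\cap M$, we get $(L\cap M)|_w\geq G'$. As $G'\neq1$, the group $L\cap M$ projects onto $G$ at all sufficiently deep descendants of $v$.
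\end{proof}

\begin{Proposition}\label{prop:weakly}
We have $R(m)\neq1$ for all $m$.
\end{Proposition}

\begin{proof}
For a vertex $u$, let $F_u$ be the group of elements of $G$ acting trivially on $[u]$. It is normalized by $\st_G(u)$, so $F_u\in\mathcal L$. Fix $u$ with $F_u\neq1$. If $F_u$ were finite, its normal closure would be finite by Lemma \ref{lem:basic}(1), and could not project onto $G$. So $S(F_u)$ is non-empty. It is also disjoint from $[u]$.

Let $k$ be the constant in the definition of bounded blocks, and let $v\in X^{m+k}$. Since $G$ is fractal, $F_{vu}|_v=F_u$. Thus $S=S(F_{vu})$ meets $[v]$ without containing it.

The clopen set $S$ has finitely many translates under $G$. Consider the minimal non-empty intersections of such translates. They are pairwise disjoint and permuted by $G$, so by level-transitivity they partition $\partial T$. Each of them is contained in $S$ or disjoint from it. As $S$ is not a union of cylinders of level $m+k$, the integer $i$ attached to this partition exceeds $m$. Hence each part lies in a cylinder of level $m$.

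By Lemma \ref{lem:supports}(2), each part has the form $S(L)$. By Lemma \ref{lem:supports}(1), $L$ has a non-trivial element that acts trivially outside this part.
\end{proof}

The next observation is familiar from proofs of the congruence subgroup property, such as the one in \cite{FGU}.

\begin{Lemma}\label{lem:inclusion}
If $N\lhd G$ and $N|_v=G$ for $v\in X^m$, then $X^m*[R(m),G]\leq N$.
\end{Lemma}

\begin{proof}
For $g\in R(m)$ and $t\in\st_N(v)$ we have $v*[g,t|_v]=[v*g,t]\in N$.
\end{proof}

\begin{Proposition}\label{prop:K}
There is a subgroup $1\neq K\lhd G$ with $X*K\leq K$.
\end{Proposition}

\begin{proof}
Apply Lemma \ref{lem:inclusion} to $N=R(2)\neq1$. It gives $m$ with $X^m*[R(m),G]\leq R(2)$, that is,
\[ [R(m),G]\leq R,\qquad\text{where }R=R(m+2). \]
Let $u,v,w\in X^2$ be distinct and let $g,h\in R$. Then $u*g\in R(m)$. Choosing $t\in G$ with $t(u)=v$ and $t|_u=1$, we find $(u*g)(v*g)^{-1}=[u*g,t]\in R$. Likewise $(u*h)(w*h)^{-1}\in R$. The commutator of these two elements is $u*[g,h]$. Therefore $X^2*R'\leq R'$.

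Put $K=R'\,(X*R')$. This is a normal subgroup of $G$ because $R'\leq R(1)$, and $X*K\leq K$. Finally $R'\neq1$, since $R$ projects onto the non-abelian group $G$.
\end{proof}

\begin{Proposition}\label{prop:finite}
If $G/G'$ is finite, then $G/K$ is finite.
\end{Proposition}

\begin{proof}
Suppose not. By Lemma \ref{lem:nilpotent}, the infinite group $G/K$ has nilpotent subgroups of finite index. Let $\delta\geq1$ be the least derived length of such a subgroup. Passing to a core, choose a finite-index subgroup $A\lhd G$ containing $K$ such that $A/K$ is nilpotent of derived length $\delta$. Choose $m$ with $A|_v=G$ for $v\in X^m$, and put
\[ B=A'K,\qquad H=A\cap(X^m*A),\qquad D=A\cap(X^m*B). \]
These subgroups are normal in $G$, and $H$ has finite index. The $(\delta-1)$-st derived subgroup of $B$ lies in $K$, so that of $D$ lies in $X^m*K\leq K$. Hence $DK/K$ has derived length less than $\delta$. We obtain a contradiction by showing that it has finite index in $A/K$.

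The finite group $G/A$ acts by conjugation on $V=(A/B)\otimes\QQ$. It fixes no non-zero vector. Otherwise Maschke's theorem would give a non-zero $G$-invariant homomorphism $A\to\QQ$. Its transfer would be a non-zero homomorphism $G\to\QQ$, although $G/G'$ is finite.

Taking sections embeds $H/D$ in $(X^m*A)/(X^m*B)=(A/B)^{X^m}$, compatibly with conjugation. So $(H/D)\otimes\QQ$ is a submodule of $V^{X^m}$ for the finite group $A/H$. If a vector of $V^{X^m}$ is fixed by $A$, then its $v$-coordinate is fixed by $A|_v=G$, and is therefore zero. By Maschke's theorem, $(H/D)\otimes\QQ$ has no non-zero quotient on which $A$ acts trivially.

Thus the finitely generated abelian group $H/D[H,A]$ is finite, and $DA'$ has finite index in $A$. By Lemma \ref{lem:basic}(3), $DK/K$ has finite index in $A/K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
It remains to prove that $G$ is just-infinite when $G/G'$ is finite. By Proposition \ref{prop:finite}, the center of $G/[K,G]$ has finite index. Its abelianization is finite, so $G/[K,G]$ is finite by Lemma \ref{lem:basic}(2). Now $K\leq R(m)$ for all $m$. By Lemma \ref{lem:inclusion}, every non-trivial normal subgroup contains some $X^m*[K,G]$, which has finite index in $G$.
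\end{proof}

\section{Projections of normal subgroups of $\IMG(f)$}\label{sec:proj}

In this section $f$ is post-critically finite and not special. We call $f$ \emph{exceptional} if it is conjugate to
\begin{equation}\label{eq:exceptional}
z^aU(z)^k,\qquad a\geq1,\quad k\geq2,\quad\gcd(a,k)=1,
\end{equation}
where $U$ is a non-constant polynomial with $U(0)\neq0$. We call $p\in P$ \emph{thin} if, for every $m\geq1$, all points of $f^{-m}(p)\setminus P$ are critical for $f^m$. These notions are variants of the exceptional sets of Makarov and Smirnov, as generalized in \cite{FR}.

\begin{Lemma}\label{lem:thin}
There is at most one thin point.
\end{Lemma}

\begin{proof}
Put $\Delta_m(p)=d^m-|f^{-m}(p)|$. Counting the critical points of $f^m$ gives $\sum_{p\in P}\Delta_m(p)=d^m-1$. For each $p\in P$, some $\Delta_m(p)$ is positive and $\Delta_{m+1}(p)\geq d\Delta_m(p)$, so $\Delta_m(p)\to\infty$. A thin point satisfies $\Delta_m(p)\geq d^m/2-|P|$. So if there are two thin points, they make up all of $P$, and we may assume $P=\{1,-1\}$.

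Then $f^{-1}(P)\setminus P$ has $d-1$ points, all critical. They are therefore all the critical points of $f$, and they are simple. Hence $d^2(f^2-1)=(z^2-1)(f')^2$, where the squares denote products. This is the Chebyshev equation, so $f=\pm\mathsf T_d$, a contradiction.
\end{proof}

\begin{Lemma}\label{lem:witness}
Suppose that $f$ is not exceptional. For every $q\in P$ and every prime $\ell$ there are $m\geq1$ and $q'\notin P$ such that
\[ f^m(q')=f^m(q)\qquad\text{and}\qquad\ord_\ell(\deg_{q'}f^m)\leq\ord_\ell(\deg_qf^m). \]
\end{Lemma}

\begin{proof}
Fix $\ell$, and call $q\in P$ \emph{bad} if there is no such pair $(m,q')$. Note that the preimages of a point outside $P$ are non-critical and lie outside $P$. If $(m,y)$ works for $f(q)$, then $(m+1,q')$ works for $q$ whenever $f(q')=y$. So $f$ maps bad points to bad points.

Suppose there is a bad point. Then there is a cycle of bad points. For every $m$, each point of this cycle is the image of a bad point under $f^m$, and so it is thin. By Lemma \ref{lem:thin} the cycle is a fixed point, which we move to $0$. With $a=\deg_0f$, badness says that
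\begin{equation}\label{eq:bad}
\ord_\ell(\deg_yf^m)>m\ord_\ell(a)\qquad\text{for all }m\geq1\text{ and }y\in f^{-m}(0)\setminus P.
\end{equation}
As $f$ is not conjugate to $z^d$, the backward orbit of $0$ is infinite, so it contains a point outside $P$. Along the iterated preimages of that point, the left side of \eqref{eq:bad} stays constant while $m$ grows. Hence $\ell\nmid a$.

Let $b\neq0$ be a root of $f$ of multiplicity prime to $\ell$. By \eqref{eq:bad}, $b$ lies in $P$ and is thin, contrary to Lemma \ref{lem:thin}. So there is no such root, and $f=z^aU(z)^\ell$ is exceptional, a contradiction.
\end{proof}

\begin{Proposition}\label{prop:full}
If $f$ is not exceptional, then $G=\IMG(f)$ satisfies the hypotheses of Theorem \ref{thm:criterion}.
\end{Proposition}

\begin{proof}
By (F1) and Lemma \ref{lem:blocks}, $G$ is finitely generated and fractal with bounded blocks. By the same lemma, it is enough to check full projections on a level-transitive normal subgroup $N$.

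Take $q,\ell,m,q'$ as in Lemma \ref{lem:witness}, and put
\[ p=f^m(q),\quad e=\deg_qf^m,\quad e'=\deg_{q'}f^m,\quad j=\lcm(e,e')/e,\quad h=g_p^{\lcm(e,e')}. \]
Then $\ell\nmid j$. By (F2), $h$ fixes vertices $v,v'\in X^m$ such that $h|_v$ is conjugate to $g_q^j$ and $h|_{v'}=1$. Choose $t\in N$ with $t(v)=v'$. The element $ht^{-1}h^{-1}t\in N$ fixes $v$ and has section $h|_v$ there. So $g_q^j\in N|_v$.

The same $q'$ works for all larger $m$ and gives the same $j$. As $\ell$ varies, finitely many of the exponents $j$ already have greatest common divisor $1$. Hence $N|_v$ contains every $g_q$ when $v$ is deep enough, and $N|_v=G$.

Since $g_q\neq1$, one of the powers $g_q^j$ is non-trivial. The corresponding $h$ is non-trivial and acts trivially on $[v']$.
\end{proof}

Exceptional polynomials are handled by the classical semiconjugacy $z\mapsto z^k$.

\begin{Lemma}\label{lem:lift}
Let $f$ have the form \eqref{eq:exceptional}, with $k$ as large as possible, and put $F=z^aU(z^k)$. Then $F$ is post-critically finite, not special and not exceptional. If $f$ has no periodic critical point, neither has $F$. For suitable connecting paths, $\IMG(F)$ is a normal subgroup of finite index in $\IMG(f)$.
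\end{Lemma}

\begin{proof}
We have $F(z)^k=f(z^k)$, and $F(\zeta z)=\zeta^aF(z)$ whenever $\zeta^k=1$. If $z$ is critical for $F$, then $z^k$ is critical for $f$. This gives the claim on periodic critical points. It also shows that the post-critical set of $F$ lies in $\widetilde P=\{z:z^k\in P\}$. By \cite[Theorem 4.4]{Pakovich}, if one of two semiconjugate polynomials is special then so is the other. Thus $F$ is not special.

Suppose $F-p=(z-p)^{a'}Y(z)^\ell$, with $Y$ non-constant, $Y(p)\neq0$ and $\ell$ a prime not dividing $a'$. If $p=0$, then $a'=a$ and $U$ is an $\ell$-th power, against the choice of $k$. Let $p\neq0$. Then $p$ is a critical value of $F$, and all points of $F^{-m}(p)$ other than $p$ are critical for $F^m$. By symmetry, the $k$ points $\zeta p$ are all thin for $F$. This contradicts Lemma \ref{lem:thin}, so $F$ is not exceptional.

Since $0\in P$, the map $z\mapsto z^k$ is a regular covering $\CC\setminus\widetilde P\to\CC\setminus P$. Let $t\notin\widetilde P$. Since $\gcd(a,k)=1$, this map is injective on $F^{-m}(t)$, and so it sends $F^{-m}(t)$ bijectively to $f^{-m}(t^k)$. The resulting isomorphism of trees commutes with lifting paths. It remains to choose connecting paths for $F$ outside $\widetilde P$ and to use their images for $f$.
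\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G=\IMG(f)$. By Proposition \ref{prop:full} and Lemma \ref{lem:lift}, some finite-index subgroup $G^\circ\lhd G$ satisfies the hypotheses of Theorem \ref{thm:criterion}. So $G^\circ$ and $G$ are weakly regular branch over some $K\leq G^\circ$. A normal subgroup of $G$ that meets $G^\circ$ trivially centralizes every $v*K$. It therefore fixes every vertex and is trivial. This and Theorem \ref{thm:criterion}(1) give part (1).

If $f$ has no periodic critical point, then $G^\circ$ has finite abelianization. So $G^\circ$ is just-infinite and $K$ has finite index, and the same follows for $G$. If $f$ has a periodic critical point, then the non-abelian group $G$ maps onto $\ZZ$ by Lemma \ref{lem:winding}, and is not just-infinite.
\end{proof}

A group has property (LR) if each finitely generated subgroup is a retract of a subgroup of finite index. The property passes to subgroups, and finitely generated virtually abelian groups have it; see \cite[Section 3]{FM}.

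\begin{Corollary}\label{cor:LR}
The iterated monodromy group of a post-critically finite polynomial has property \textup{(LR)} if and only if the polynomial is special.
\end{Corollary}

\begin{proof}
It suffices to show that a group $G$ as in Theorem \ref{thm:criterion} fails (LR). By \cite[Theorem 1 and Section 3]{FM}, (LR) fails for finitely generated branch groups, and for weakly branch groups with a non-trivial finitely generated normal subgroup of infinite index. So we only need $K$ to be finitely generated, which we prove by adapting an argument from the same paper.

Since $G/K$ is finitely presented, $K$ is the normal closure of a finite set $Y$. Choose $m$ with $K|_v=G$ for $v\in X^m$. For each such $v$, take $v*Y$ together with finitely many elements of $\st_K(v)$ whose sections at $v$ generate $G$. All these elements generate a subgroup of $K$ containing $X^m*K$. The quotient $K/(X^m*K)$ is finitely generated, because $G/(X^m*K)$ is finitely generated and virtually nilpotent.
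\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degrees}]
For $d=2$ and $d=4$, take $z^2+i$ and its second iterate, and apply \cite[Theorem 1.1]{Radi} or Theorem \ref{thm:csp}. For the other degrees, take
\[ f=1-\frac{d^d}{(d-1)^{d-1}}\,z^{d-1}(1-z). \]
Its critical points are $(d-1)/d$ and $0$, of local degrees $2$ and $d-1$, and
\[ (d-1)/d\mapsto0\mapsto1\mapsto1. \]
Thus $\nu(1)=2(d-1)$, and $f$ is not special. By Theorem \ref{thm:main}, $G=\IMG(f)$ is just-infinite and regular branch. By Lemma \ref{lem:winding}, it maps onto $C_{2(d-1)}$.

The group induced on $X$ is transitive and contains a transposition and a $(d-1)$-cycle, so it is $\Sym(d)$. Hence $U_m=\St_G(m)/\St_G(m+1)\leq\Sym(d)^{X^m}$ is a subdirect product of normal subgroups of $\Sym(d)$. Its composition factors are among $\Alt(d)$ and $C_2$. If $d\geq6$ is even, it follows that $C_{d-1}$ is not a quotient of any $G/\St_G(m)$.

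Let $d$ be odd. We show by induction on $m$ that a homomorphism $\chi\colon G\to\ZZ/4\ZZ$ vanishing on $\St_G(m)$ satisfies $2\chi=0$. Since $G$ maps onto $C_4$, this will finish the proof. The case $m=0$ is trivial.

Let $\chi$ vanish on $\St_G(m+1)$. As above, all composition factors of $U_m\cap\Alt(d)^{X^m}$ are $\Alt(d)$. So $\chi$ induces a $G$-invariant linear functional on the image of $U_m$ in $\FF_2^{X^m}$ under the coordinatewise sign. Extend it to $\FF_2^{X^m}$ and average over the cycle of odd length $d^m$ given by (F1). We see that the functional is either zero or the sum of the coordinates. That sum is the sign of the action on $X^{m+1}$, which is defined on all of $G$. So after subtracting a homomorphism with values in $2\ZZ/4\ZZ$, we may assume that $\chi$ vanishes on $\St_G(m)$.
\end{proof}

\section{Generators and a branching subgroup for $z^d+c$}\label{sec:uni}

In the rest of the article, $f=z^d+c$ is post-critically finite and, unless stated otherwise, $0$ is not periodic. Put $p_i=f^i(0)$. Then $P=\{p_1,\dots,p_r\}$ and $f(p_r)=p_{s+1}$, where $r=|P|$ and $1\leq s<r$. Write $i^+=i+1$ for $i<r$ and $r^+=s+1$. Let $X=\ZZ/d\ZZ$, and let $\sigma\in\Aut(T)$ add $1$ to the first letter of a word.

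The following description is of the kind given in \cite{BN} and \cite[Chapter 6]{Nekrashevych}. We include a proof of the precise form we need.

\begin{Proposition}\label{prop:recursion}
There are $x_1,\dots,x_r\in X$ with $x_s\neq x_r$ such that $\IMG(f)$ is conjugate in $\Aut(T)$ to the group generated by
\begin{equation}\label{eq:recursion}
a_1=\sigma,\qquad a_{s+1}=(x_s*a_s)(x_r*a_r),\qquad a_{i+1}=x_i*a_i\quad(i\neq s,r).
\end{equation}
If $r=s+2$, then also $x_{s+1}\neq x_r$.
\end{Proposition}

\begin{proof}
By \cite{DH}, the Julia set of $f$ is a dendrite, all its periodic points are repelling, and each of its points is the landing point of an external ray. The finite subtree $\mathcal H$ spanned by $P\cup\{0\}$ satisfies $f(\mathcal H)\subseteq\mathcal H$. Some $p_i$ is an endpoint of $\mathcal H$ and $f^{i-1}$ is locally injective at $c=p_1$, so $c$ is an endpoint too.

Hence $f^{-1}(\mathcal H\setminus\{c\})$ has $d$ components $\mathcal H_x$, and $f$ is injective on each of them. Number them so that $\mathcal H_{x+1}$ is the rotation of $\mathcal H_x$ by the angle $2\pi/d$. Define $x_i$ by $p_i\in\mathcal H_{x_i}$. Then $x_s\neq x_r$, because $f(p_s)=f(p_r)$.

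Choose closed external rays $L_{0,i}$ landing at the $p_i$. Inductively, let $L_{m+1,i}$ be the lift of $L_{m,i^+}$ landing at $p_i$. Put $\mathcal S_m=\bigcup_iL_{m,i}$. The preimage of $\CC\setminus L_{m,1}$ consists of $d$ sectors, each containing one $\mathcal H_x$. Let $h_{m,x}$ be the inverse branch of $f$ onto that sector. It maps $\CC\setminus\mathcal S_m$ into $\CC\setminus\mathcal S_{m+1}$. For $t\notin\mathcal S_m$, identify $T$ with the tree of preimages of $t$ by
\[ y_1\dots y_j\longmapsto h_{m+j-1,y_j}\circ\dots\circ h_{m,y_1}(t). \]

A path that misses $\mathcal S_m$ has lifts that stay in their sectors and miss $\mathcal S_{m+1}$. So it induces the identity of $T$. Now take a path whose only contact with $\mathcal S_m$ is one counterclockwise crossing of $L_{m,j}$. If $j=1$, its lifts pass from sector $x$ to sector $x+1$ and miss $\mathcal S_{m+1}$. If $j\geq2$, its lifts stay in their sectors. The lift in sector $x_i$ crosses $L_{m+1,i}$ once when $i^+=j$, and no other contact with $\mathcal S_{m+1}$ occurs. By induction on the level, for all $m$ at once, the path induces $a_j$. Loops of this kind, with $m=0$, generate $\pi_1(\CC\setminus P)$.

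Finally, let $r=s+2$ and suppose $x_{s+1}=x_r$. Then $f$ maps the arc of the Julia set from $p_{s+1}$ to $p_r$ homeomorphically onto itself. So $f\circ f$ is an increasing homeomorphism of this arc with finitely many fixed points. The points between two consecutive fixed points converge to one of them. This is impossible, since both are repelling.
\end{proof}

From now on $G=\langle a_1,\dots,a_r\rangle$ and $\gamma_i=\gamma_i(G)$. We exclude the case $(d,s,r)=(2,1,2)$, which is $f=z^2-2$. Then $f$ is not special. It is not exceptional either, since its only critical value is not fixed. Each $a_i$ has order $\nu(p_i)=d$.

Put $\omega=x_r-x_s\neq0$. Conjugating $a_{i^+}$ by a power of $\sigma$ gives the element
\[ \tilde a_i=0*a_i\ \ (i\neq s,r),\qquad\tilde a_s=(0*a_s)(\omega*a_r),\qquad\tilde a_r=(0*a_r)((-\omega)*a_s). \]
So $\St_G(1)|_0=G$, and $G$ is fractal. The condition that $N|_v=G|_v$ for some $v$ is invariant under conjugation in $\Aut(T)$. Hence $G$ has full projections by Proposition \ref{prop:full}.

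The \emph{support} of $g\in\St_G(1)$ is the set of $x\in X$ with $g|_x\neq1$. Call an index \emph{ordinary} if it differs from $1$ and $s+1$. The support of $a_i$ has one element if $i$ is ordinary, and two if $i=s+1$. Translating supports by powers of $\sigma$, we obtain:

\begin{Lemma}\label{lem:commute}
Let $i,j\geq2$. If $d\geq3$, or if $i$ and $j$ are both ordinary, then $a_i$ commutes with a conjugate of $a_j$ by a power of $\sigma$.
\end{Lemma}

The case division in the next proof parallels the one found for the closure of $G$ in \cite{Pink,AH}.

\begin{Lemma}\label{lem:lifts}
There are generators $b_1,\dots,b_r$ of $G$ and elements $\tilde b_1,\dots,\tilde b_r$, with $b_i$ conjugate to $a_i$ and $\tilde b_i$ conjugate to $a_{i^+}$ in $G$, such that for all $i,j,k$
\[ [b_i,b_j,b_k]=1\qquad\text{or}\qquad0*[b_i,b_j,b_k]=[\tilde b_i,\tilde b_j,\tilde b_k]. \]
\end{Lemma}

\begin{proof}
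For $i<r$, let $b_i=a_i$ and $\tilde b_i=\tilde a_i$. Let $b_r=ha_rh^{-1}$, for an element $h\in\langle a_1,\dots,a_{r-1}\rangle$ chosen below. Let $\tilde b_r=\tilde h\tilde a_r\tilde h^{-1}$, where $\tilde h\in\St_G(1)$ and $\tilde h|_0=h$. The $b_i$ generate $G$, and $\tilde b_i|_0=b_i$.

If one of $i,j,k$ is not in $\{s,r\}$, the corresponding $\tilde b$ has support $\{0\}$ and the second alternative holds. If $i=j$, the first holds. So we assume $\{i,j\}=\{s,r\}$ and $k\in\{s,r\}$.

\emph{Case 1: $2\omega\neq0$.} Take $h=1$. The supports of $\tilde b_s$ and $\tilde b_r$ meet only at $0$, so the second alternative holds.

\emph{Case 2: $2\omega=0$ and $s=1$.} Take $h=1$. Either $r\geq3$ and the support of $a_r$ is a point, or $r=2$, $d\geq4$ and the support has the form $\{x,x+d/2\}$. In both situations $a_r$ commutes with $\sigma a_r\sigma^{-1}$. Hence $[a_i,a_j,a_r]=1$, which settles $k=r$. For $k=1$, the section of $[\tilde a_i,\tilde a_j,\tilde a_1]$ at $\omega$ is $[a_j,a_i,a_r]=1$, so the second alternative holds.

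\emph{Case 3: $2\omega=0$ and $s\geq2$.} We choose $h$ so that $\langle a_s,b_r\rangle$ is nilpotent of class at most $2$, which gives the first alternative. If $d\geq3$ or $r>s+1$, Lemma \ref{lem:commute} provides such an $h$.

Let $d=2$ and $r=s+1$, and write $a_s=x*a_{s-1}$. Conjugating $a_r$ by $\sigma$ if necessary, we get $b=(x*a_s)((x+1)*a_r)$. If $s=2$, then $(a_1a_2)^4=1$, so $(a_sb)^4=1$. The involutions $a_s$ and $b$ then generate a group of order dividing $8$, and we take $b_r=b$. If $s\geq3$, then $a_{s-1}$ commutes with $a_s$ or with $\sigma a_s\sigma$. So $a_s$ commutes with $b$ or with its conjugate by $x*\sigma\in\langle a_1,a_2\rangle$, and we take $b_r$ accordingly.
\end{proof}

\begin{Proposition}\label{prop:basis}
The group $G$ is regular branch over $\gamma_3$. Every non-trivial normal subgroup of $G$ contains $X^m*\gamma_3$ for some $m$.
\end{Proposition}

\begin{proof}
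The subgroup $\gamma_3$ has finite index, since $G/G'$ is finite. It is the normal closure of the elements $[b_i,b_j,b_k]$. Lemma \ref{lem:lifts} and \eqref{eq:conj} give $X*\gamma_3\leq\gamma_3$, and then $X*\gamma_4\leq\gamma_4$. So $g\mapsto0*g$ induces an endomorphism $\phi$ of $\gamma_3/\gamma_4$. We claim that $\phi$ is nilpotent.

Write $\gamma_3/\gamma_4$ additively. It is generated by the classes $c_{ijk}$ of $[a_i,a_j,a_k]$, and these do not change when the entries are replaced by conjugates. By Lemma \ref{lem:lifts}, $\phi(c_{ijk})$ is $0$ or $c_{i^+j^+k^+}$. So it is enough to show that repeatedly shifting a triple by $i\mapsto i^+$ leads to one with $c_{ijk}=0$.

After $s$ shifts, all three indices lie in the cycle $\{s+1,\dots,r\}$. We may assume $i\neq j$, so that $r-s\geq2$. If $d\geq3$, Lemma \ref{lem:commute} gives $c_{ijk}=0$. If $r-s\geq3$, some further shift makes both $i$ and $j$ ordinary, and the same lemma applies. If $d=2$ and $r-s=2$, shift until $k=r$. One of $i,j$ equals $r$, so the support of $[a_i,a_j]$ lies in the one-point support of $a_r$. Then $[a_i,a_j]$ commutes with $\sigma a_r\sigma$, and again $c_{ijk}=0$. This proves the claim.

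Consequently $X^n*\gamma_3\leq\gamma_4$ for some $n$. Let $1\neq N\lhd G$. Since $\gamma_3\leq R(m)$ for all $m$, Lemma \ref{lem:inclusion} gives $X^m*\gamma_4\leq N$ for large $m$. Thus $X^{m+n}*\gamma_3\leq N$.
\end{proof}

\section{Exponent functions in $G'$}\label{sec:exp}

Let $\chi_1\colon G\to\ZZ/d\ZZ$ be given by $g(x)=x+\chi_1(g)$ for $x\in X$, and define
\[ \chi_{j+1}(g)=\sum_{x\in X}\chi_j(g|_x). \]
Each $\chi_j$ is a homomorphism that vanishes on $\St_G(j)$. By \eqref{eq:recursion} and induction, $\chi_j(a_i)=\delta_{ij}$ for $1\leq i,j\leq r$. Hence $G/G'\simeq C_d^r$ and $\St_G(r)\leq G'$.

We write $G'/\gamma_3$ additively. It is a $\ZZ/d\ZZ$-module generated by the classes $e_{i,j}$ of $[a_i,a_j]$. We call $f$ \emph{sporadic} if $d=2$ and $(s,r)$ is $(1,3)$ or $(2,4)$.

\begin{Lemma}\label{lem:generators}
The module $G'/\gamma_3$ is generated by the following elements:
\begin{itemize}
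\item $e_{j,1}$ for $2\leq j\leq r$;
\item $e_{s+1,2}$, if $d=2$ and $s\geq2$;
\item $e_{s+1,s+2}$, if $f$ is sporadic.
\end{itemize}
\end{Lemma}

\begin{proof}
For $d\geq3$ this follows from Lemma \ref{lem:commute}. Let $d=2$. By the same lemma, we only have to consider $e_{s+1,k}$ with $k$ ordinary.

If $i\in\{s,r\}$ and $j\notin\{s,r\}$, then $0*[a_i,a_j]=[\tilde a_i,\tilde a_j]$ has class $e_{s+1,j+1}$. Since $0*\gamma_3\leq\gamma_3$, for such $i$ and $j$ we get
\begin{equation}\label{eq:implication}
e_{i,j}=0\ \Longrightarrow\ e_{s+1,j+1}=0.
\end{equation}
At least one of $s$ and $r$ is ordinary, because $(s,r)\neq(1,2)$. If $k$ is ordinary and $k\notin\{2,s+2\}$, then $j=k-1$ is ordinary and different from $s$ and $r$. So \eqref{eq:implication} gives $e_{s+1,k}=0$.

The index $k=2$ is ordinary only when $s\geq2$. It remains to treat $k=s+2\leq r$. If $f$ is not sporadic, then $s\geq3$ or $r\geq s+3$. By what we have just shown, $e_{s,s+1}=0$ or $e_{r,s+1}=0$. Now \eqref{eq:implication} with $j=s+1$ gives $e_{s+1,s+2}=0$.
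\end{proof}

Let $\lambda,\mu$ be homomorphisms from a group $\Gamma$ to $\ZZ/d\ZZ$. An \emph{exponent function of type $(\lambda,\mu)$} is a map $\theta\colon\Gamma\to\ZZ/d\ZZ$ with
\[ \theta(gh)=\theta(g)+\theta(h)+\lambda(g)\mu(h). \]
Equivalently,
\[ g\longmapsto\begin{pmatrix}1&\lambda(g)&\theta(g)\\0&1&\mu(g)\\0&0&1\end{pmatrix} \]
is a homomorphism. So $\theta$ restricts to a homomorphism on $\Gamma'$ that vanishes on $\gamma_3(\Gamma)$, and
\begin{equation}\label{eq:commutator}
\theta([g,h])=\lambda(g)\mu(h)-\lambda(h)\mu(g).
\end{equation}
The function $\lambda\mu-\theta$ has type $(\mu,\lambda)$. The sum of functions of types $(\lambda,\mu)$ and $(\lambda',\mu)$ has type $(\lambda+\lambda',\mu)$.

\begin{Lemma}\label{lem:functions}
\leavevmode
\begin{enumerate}
\item For $j\geq2$, the function $\theta_j(g)=-\sum_{x\in X}x\,\chi_{j-1}(g|_x)$ has type $(\chi_j,\chi_1)$ and vanishes on $\St_G(j)$.
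\item Let $d=2$. If $\theta$ has type $(\chi_s+\chi_r,\chi_j)$, then $\theta^*(g)=\theta(g|_0)+\theta(g|_1)$ has type $(\chi_{s+1},\chi_{j+1})$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Since $(gh)|_x=g|_{x+\chi_1(h)}\,h|_x$, we have
\[ \theta_j(gh)=-\sum_{y\in X}(y-\chi_1(h))\chi_{j-1}(g|_y)+\theta_j(h)=\theta_j(g)+\theta_j(h)+\chi_j(g)\chi_1(h). \]
The vanishing statement is clear.

(2) The identity $(\chi_s+\chi_r)(g|_x)=\chi_{s+1}(g)$ holds for all $x\in X$ when $g$ is a generator, and hence for all $g$. Therefore
\[ \theta^*(gh)-\theta^*(g)-\theta^*(h)=\sum_{x\in X}(\chi_s+\chi_r)(g|_{h(x)})\,\chi_j(h|_x)=\chi_{s+1}(g)\chi_{j+1}(h).\qedhere \]
\end{proof}

When $d=2$ and $s\geq2$, put $\theta_0=(\theta_s+\theta_r)^*$. It has type $(\chi_{s+1},\chi_2)$ and vanishes on $\St_G(r+1)$. When $f$ is sporadic, put
\[ y=[a_{s+1},a_r]\qquad\text{and}\qquad D=\langle y\rangle\gamma_3\lhd G. \]

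\begin{Proposition}\label{prop:stabilizer}
If $f$ is not sporadic, then $\St_G(r+1)\leq\gamma_3$. If $f$ is sporadic, then $\St_G(r+1)\leq D$.
\end{Proposition}

\begin{proof}
Let $g\in\St_G(r+1)\leq G'$, and write its class as a combination of the generators in Lemma \ref{lem:generators}. By \eqref{eq:commutator}, the coefficient of $e_{j,1}$ is $\theta_j(g)=0$. If $e_{s+1,2}$ is in the list, its coefficient is $\theta_0(g)=0$. Only the third kind of generator remains.
\end{proof}

The next proposition provides one more exponent function in the sporadic case. For $z^2+i$, the conclusion was obtained in \cite{Radi} from an $L$-presentation.

\begin{Proposition}\label{prop:sporadic}
If $f$ is sporadic, then $y\notin\gamma_3$. Hence $[D:\gamma_3]=2$.
\end{Proposition}

\begin{proof}
Let $W$ be the free product of $r$ groups of order $2$ on the letters $a_1,\dots,a_r$. The recursion \eqref{eq:recursion} defines sections in $W$, compatibly with the projection $W\to G$. The kernel $E$ of this projection lies in $W'$ and is closed under sections. We regard functions on $G$ as functions on $W$. Lemma \ref{lem:functions}(2) holds for functions on $W$, with the same proof.

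Send $a_r$ and $a_{s+1}$ to the elementary matrices with off-diagonal entry in position $(1,2)$ and $(2,3)$ respectively, and send the other letters to the identity. This defines a function $\theta$ on $W$ of type $(\chi_r,\chi_{s+1})$, with $\theta(a_i)=0$ for all $i$ and $\theta(y)=1$. If $\theta$ vanishes on $E$, then it descends to $G$ and $y\notin\gamma_3$.

On $G$ we already have a function of type $(\chi_{s+1},\chi_s)$, namely $\theta_2$ if $s=1$ and $\theta_0$ if $s=2$. So there is a function $\eta$ on $G$ of type $(\chi_s,\chi_{s+1})$. Since $r=s+2$, the function $(\eta+\theta)^*$ has type $(\chi_{s+1},\chi_r)$. By \eqref{eq:commutator}, it agrees with $\theta$ on $W'$. As $\eta$ vanishes on $E$, we obtain
\begin{equation}\label{eq:additive}
\theta(g)=\theta(g|_0)+\theta(g|_1)\qquad\text{for all }g\in E.
\end{equation}

Call the letters $a_{s+1}$ and $a_r$ \emph{cyclic}. Compute sections of words letter by letter, without cancellation. Each letter contributes at most one letter at each vertex. A cyclic letter has exactly one cyclic letter among its two sections. A non-cyclic letter has none, and all its sections on level $s$ are empty.

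Suppose that some word $g$ represents an element of $E$ with $\theta(g)=1$. Choose one with the least number $n$ of cyclic letters. By \eqref{eq:additive}, there is $v\in X^s$ such that $h=g|_v$ has $\theta(h)=1$. The word $h$ has at most $n$ letters. By minimality, it consists of exactly $n$ cyclic letters. Both cyclic letters occur in $h$, since $\theta$ vanishes on each $\langle a_i\rangle$.

Both letters fix the first level. Their cyclic sections lie at $x_r$ and $x_{s+1}$, which are distinct by Proposition \ref{prop:recursion}. So $h|_0$ and $h|_1$ each have fewer than $n$ cyclic letters. By \eqref{eq:additive}, one of them has $\theta=1$, a contradiction.
\end{proof}

\begin{Lemma}\label{lem:y}
If $f$ is sporadic, then $v*y\in y\gamma_3$ for every vertex $v$.
\end{Lemma}

\begin{proof}
The element $0*y=[\tilde a_{s+1},\tilde a_r]$ has class $e_{r,s+1}=e_{s+1,r}$, and so does its conjugate $1*y$. Since $X*\gamma_3\leq\gamma_3$, the claim follows by induction on the level.
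\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:csp}]
The prime divisors of the index of a level stabilizer are at most $d$. If $0$ is periodic, then $\IMG(f)$ maps onto $\ZZ$ by Lemma \ref{lem:winding}. If $f=z^2-2$, then $\IMG(f)$ is infinite dihedral. In both cases it has finite quotients of order divisible by larger primes, so the property fails.

In the other cases we work with $G$. If $f$ is not sporadic, then Proposition \ref{prop:stabilizer} gives $\St_G(m+r+1)\leq X^m*\gamma_3$ for all $m$. By Proposition \ref{prop:basis}, $G$ has the congruence subgroup property. If $f$ is sporadic and $v\in X^m$, then $v*y\in\St_G(m)\setminus\gamma_3$ by Lemma \ref{lem:y} and Proposition \ref{prop:sporadic}. So the finite-index subgroup $\gamma_3$ contains no level stabilizer.

It remains to list the sporadic parameters. For $d=2$ we have $p_r=-p_s$, and
\begin{align*}
p_3+p_1&=c(c+2)(c^2+1),\\
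p_4+p_2&=c(c+1)(c^3+2c^2+2c+2)(c^3+c^2-c+1).
\end{align*}
For $c=0$ and $c=-1$ the critical point is periodic. The roots of $c+2=(p_2+p_1)/c$ and of $c^3+2c^2+2c+2=(p_3+p_2)/c$ are the parameters with $(s,r)=(1,2)$ and $(2,3)$. The remaining factors $c^2+1$ and $c^3+c^2-c+1$ give $(s,r)=(1,3)$ and $(2,4)$.
\end{proof}

\section{Branch kernel and rigid kernel}\label{sec:kernels}

The two subgroups $\gamma_3<D$ now describe all three completions of a sporadic group.

\begin{proof}[Proof of Theorem \ref{thm:kernels}]
Let $f$ be sporadic. By Lemma \ref{lem:y}, we have $X*D\leq D$. Together with Proposition \ref{prop:stabilizer}, this gives
\[ \St_G(m+r+1)\leq X^m*D\leq\RiSt_G(m)\leq\St_G(m)\qquad\text{for all }m. \]
So the rigid kernel is trivial, the branch and congruence kernels coincide, and $\overline G=\varprojlim G/(X^m*D)$. On the other hand, $\widehat G=\varprojlim G/(X^m*\gamma_3)$ by Proposition \ref{prop:basis}. The congruence kernel is therefore
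\[ \varprojlim\,(X^m*D)/(X^m*\gamma_3). \]
By Proposition \ref{prop:sporadic}, the $m$-th term is the $\FF_2$-vector space with basis the classes of $v*y$, $v\in X^m$. By Lemma \ref{lem:y}, the transition map sends the class of $vx*y$ to the class of $v*y$ for every $x\in X$. Hence the limit is $\varprojlim\FF_2[X^m]=C_2[[\partial T]]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Grigorchuk} R. I. Grigorchuk, \emph{Just infinite branch groups}, in: New horizons in pro-$p$ groups, Progr. Math. 184, Birkh\"auser, 2000, 121--179.

\bibitem{FGU} G. A. Fern\'andez-Alcober, A. Garrido and J. Uria-Albizuri, \emph{On the congruence subgroup property for GGS-groups}, Proc. Amer. Math. Soc. 145 (2017), 3311--3322.

\bibitem{Pervova} E. Pervova, \emph{Profinite completions of some groups acting on trees}, J. Algebra 310 (2007), 858--879.

\bibitem{BSZ} L. Bartholdi, O. Siegenthaler and P. Zalesskii, \emph{The congruence subgroup problem for branch groups}, Israel J. Math. 187 (2012), 419--450.

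\bibitem{BN} L. Bartholdi and V. Nekrashevych, \emph{Iterated monodromy groups of quadratic polynomials, I}, Groups Geom. Dyn. 2 (2008), 309--336.

\bibitem{Francoeur} D. Francoeur, \emph{On maximal subgroups of infinite index in branch and weakly branch groups}, J. Algebra 560 (2020), 818--851.

\bibitem{Pink} R. Pink, \emph{Profinite iterated monodromy groups arising from quadratic polynomials}, arXiv:1307.5678.

\bibitem{AH} O. Adams and T. Hyde, \emph{Profinite iterated monodromy groups of unicritical polynomials}, preprint, 2025.

\bibitem{HLW} M. Hlushchanka, O. Lukina and D. Wardell, \emph{Profinite geometric iterated monodromy groups of postcritically finite polynomials in degree 3}, arXiv:2507.05033.

\bibitem{Zhu} Z. Zhu, \emph{Finite-type geometric iterated monodromy for polynomials with wandering critical points}, arXiv:2612.14364.

\bibitem{Radi} S. Radi, \emph{A just-infinite iterated monodromy group without the congruence subgroup property}, arXiv:2505.19649.

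\bibitem{GSS} R. Grigorchuk, D. Savchuk and Z. \v{S}uni\'c, \emph{The spectral problem, substitutions and iterated monodromy}, in: Probability and mathematical physics, CRM Proc. Lecture Notes 42, Amer. Math. Soc., 2007, 225--248.

\bibitem{ZM} M. E. Zieve and P. M\"uller, \emph{On Ritt's polynomial decomposition theorems}, arXiv:0807.3578.

\bibitem{FR} J. Fari\~na-Asategui and S. Radi, \emph{Fixed-point proportion of geometric iterated Galois groups}, arXiv:2601.16173.

\bibitem{RadiMixing} S. Radi, \emph{The inverse Galois problem of iterated Galois groups and their fixed-point proportion}, arXiv:2608.14524.

\bibitem{FM} J. Fari\~na-Asategui and J. Merladet Urig\"uen, \emph{Virtual retracts in groups acting on rooted trees}, arXiv:2601.16869.

\bibitem{Robinson} D. J. S. Robinson, \emph{A course in the theory of groups}, 2nd ed., Springer, 1996.

\bibitem{Nekrashevych} V. Nekrashevych, \emph{Self-similar groups}, Math. Surveys Monogr. 117, Amer. Math. Soc., 2005.

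\bibitem{Milnor} J. Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton Univ. Press, 2006.

\bibitem{Pakovich} F. Pakovich, \emph{Polynomial semiconjugacies, decompositions of iterations, and invariant curves}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 17 (2017), 1417--1446; arXiv:1505.06351.

\bibitem{BM} M. R. Bridson and C. F. Miller III, \emph{Structure and finiteness properties of subdirect products of groups}, Proc. Lond. Math. Soc. (3) 98 (2009), 631--651.

\bibitem{DH} A. Douady and J. H. Hubbard, \emph{\'Etude dynamique des polyn\^omes complexes I, II}, Publ. Math. Orsay, 1984--1985.

\end{thebibliography}

\end{document}
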